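\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}

\title{Uniqueness of blow-ups at degenerate points of the planar obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the obstacle problem $\Delta u=f\chi_{\{u>0\}}$ near a point where $f$ is allowed to vanish, to change sign or to be unbounded. We assume that $f$ is homogeneous up to a Dini error, with an angular part that is bounded and continuous almost everywhere. In dimension two we prove that the blow-up of $u$ is always unique. As a consequence, the coincidence set of any real analytic obstacle in the plane has a unique tangent cone, in the sense of measure, at every point. No sign condition on the Laplacian of the obstacle is needed.

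The restriction on the dimension cannot be removed. We construct a solution in $\R^3$ with a circle of blow-ups, although the angular part of $f$ is smooth and close to $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The height $u$ of a membrane above a smooth obstacle $\Psi$ satisfies
\begin{equation}\label{eq}
u\ge 0,\qquad \Delta u=f\chi_{\{u>0\}}\quad\text{in } B_1\subset\R^n,
\end{equation}
where $f=-\Delta\Psi$. Assume that $u(0)=0$. If $f(0)>0$, the rescalings $u(rx)/r^2$ converge as $r\to0$. This fact underlies the description of the free boundary $\partial\{u>0\}$, see \cite{CR,Caf77,Caf98,Weiss}, and \cite{Mon} for the case when $f$ is only Dini continuous at the origin.

A general obstacle has no reason to satisfy $f(0)>0$. If $f$ behaves like a homogeneous function of degree $m-2$, the natural rescalings are
\[
u_r(x):=\frac{u(rx)}{r^m},
\]
and their limits along sequences $r\to0$ are called blow-ups. The problem addressed here is whether the blow-up can depend on the sequence.

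So far this has been answered for particular functions $f$ in the plane. Yeressian \cite{Yer} proved uniqueness for $f=|x_1|$, after finding all the homogeneous solutions. For $f=|x|$, Liu \cite{Liu} proved uniqueness at points of least Weiss energy by an epiperimetric inequality. De Lellis, De Philippis and Figalli \cite{DDF} analysed monotone solutions of a quasilinear problem modelled on $f=x_1^{2k}$, which governs the boundary behaviour of minimal graphs. Degenerate right-hand sides also appear at branch points of constraint maps. Figalli, Guerra, Kim and Shahgholian \cite[Section 1.2]{FGKS} ask what the free boundary looks like at such points, and observe that even the scalar problem is understood only in examples.

We now fix the setting. Let $n=2$, let $(r,\theta)$ be polar coordinates and let $m>0$ be any real number. We assume that
\begin{equation}\label{f}
f(x)=r^{m-2}\big(h(\theta)+g(x)\big),\qquad |g(x)|\le\omega(r),\qquad \int_0^1\frac{\omega(r)}{r}\,dr<\infty,
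\end{equation}
where $h\in L^\infty(\R)$ is $2\pi$-periodic and $\omega$ is bounded and nondecreasing. Let $G_\pm$ be the open set of angles in a neighbourhood of which $\pm h\ge c$ a.e.\ for some $c>0$. Our only further assumption is
\begin{equation}\label{H}
h=0\quad\text{a.e.\ in } Z:=\R\setminus(G_+\cup G_-).
\end{equation}
It holds if $h$ is continuous almost everywhere, and also if $h$ is measurable with a positive lower bound. A solution is a continuous function satisfying \eqref{eq} in the sense of distributions.

\subsection{Summary of the results}

The main result is Theorem \ref{main}: \emph{under the assumptions \eqref{f} and \eqref{H}, every solution with $u(0)=0$ has exactly one blow-up at the origin.}

In Section 2 we recall Weiss' monotonicity formula, by which the blow-ups are homogeneous and form a connected set. In our generality the homogeneous solutions cannot be listed, and they need not form a manifold (Example \ref{cantor}). Nor is there an analytic structure from which to derive a {\L}ojasiewicz inequality, as in \cite{Simon}.

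In Section 3 we show that non-uniqueness would itself supply the missing structure. Some blow-up would have a sector of positivity that can be rotated freely, and the same would hold for any sector that it can run into. In Section 4 we prove a {\L}ojasiewicz inequality with the optimal exponent for such sectors, and deduce that they do not move. The remaining sectors, about which we know nothing, are cut away. The idea that a continuum of limits must contain a nondegenerate piece is modelled on the convergence theorem of Hale and Raugel \cite{HR} for smooth gradient-like systems with one-dimensional kernels. {\L}ojasiewicz inequalities under an obstacle constraint were used in \cite{CSV}.

Section 5 contains three consequences.
\begin{itemize}
\item For any real analytic obstacle, the rescaled coincidence sets converge in measure to a finite union of sectors (Theorem \ref{analytic}).
\item If $h$ is a positive constant and the error is H\"older, then $u_r$ converges at a power rate, whatever the blow-up is (Theorem \ref{rate}). This includes all the energy levels for $f=|x|$.
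\item At branch points of planar constraint maps, the distance to the obstacle has a unique nonzero leading term (Corollary \ref{maps}).
\end{itemize}
We do not decide whether the coincidence set of an analytic obstacle has finitely many components near a degenerate point, as it does near the other points by \cite{Sakai}.

In Section 6 we show that the main theorem fails in $\R^3$, already for $m=2$ and a smooth positive $h$ (Theorem \ref{three}).

\section{Weiss' energy in logarithmic coordinates}

In Sections 2--4, $u$ is a solution with $u(0)=0$, and \eqref{f} and \eqref{H} hold. Functions on $\Sph^1$ are identified with $2\pi$-periodic functions on $\R$, and $\|\cdot\|$ is the norm of $L^2(\Sph^1)$.

We have $|\Delta u_r|\le C|x|^{m-2}$ in $B_1$. Hence $u_r$ is the sum of a uniformly bounded logarithmic potential and a harmonic function. Since $u_r\ge0$ and $u_r(0)=0$, Harnack's inequality gives $u_r\le C$ in $B_{1/2}$. Therefore
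\[
v(t,\theta):=e^{mt}u(e^{-t}\cos\theta,e^{-t}\sin\theta)
\]
is bounded for $t\ge1$. It satisfies
\begin{equation}\label{cyl}
v_{tt}-2mv_t+v_{\theta\theta}+m^2v=(h+g)\chi_{\{v>0\}},\qquad |g|\le\varepsilon(t):=\omega(e^{-t}),
\end{equation}
where $\varepsilon$ is nonincreasing and integrable. By interior estimates, $v$ is bounded in $W^{2,p}$ and in $C^{1,\alpha}$ on $[t,t+1]\times\Sph^1$, uniformly in $t\ge2$, for all $p<\infty$ and $\alpha<1$. Define
\[
F(\varphi):=\int_{\Sph^1}\Big(\frac12\varphi'^2-\frac{m^2}2\varphi^2+h\varphi\Big)d\theta,
\qquad W(t):=F(v(t))-\frac12\|v_t(t)\|^2 .
\]
The next lemma is a form of the monotonicity formula of Weiss \cite{Weiss}.

\begin{lemma}\label{weiss}
For a.e.\ $t$,
\begin{equation}\label{dW}
W'(t)=-2m\|v_t\|^2-\int_{\Sph^1}gv_t\,d\theta .
\end{equation}
Moreover, $v_t\to0$ uniformly as $t\to\infty$. The set $\cS$ of limit points of $v(t)$ in $C^1(\Sph^1)$ is nonempty, compact and connected, and every $\varphi\in\cS$ solves
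\begin{equation}\label{ode}
\varphi\ge0,\qquad \varphi''+m^2\varphi=h\chi_{\{\varphi>0\}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $v\ge0$ is $C^1$, we have $v_t=0$ on $\{v=0\}$. Multiplying \eqref{cyl} by $v_t$ and integrating over $\Sph^1$ gives \eqref{dW}. The function $W$ is bounded and $\varepsilon\in L^2$, so $\int^\infty\|v_t\|^2dt<\infty$. As $v_t$ is uniformly H\"older continuous, it tends to zero uniformly.

The curve $t\mapsto v(t)$ is continuous and precompact in $C^1(\Sph^1)$, which gives the topological properties of $\cS$. If $v(t_j)\to\varphi$, then $v(t_j+\cdot)\to\varphi$ locally in $C^1$. Thus $\varphi''$ is bounded and $\varphi''+m^2\varphi=h$ in $\{\varphi>0\}$. Finally, $\varphi''=0$ a.e.\ in $\{\varphi=0\}$.
\end{proof}

The blow-ups of $u$ are the functions $r^m\varphi(\theta)$ with $\varphi\in\cS$. We also need the standard nondegeneracy property \cite{Caf98}, in the following form.

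\begin{lemma}\label{nondeg}
Given $c,\delta>0$, there exist $\eta_0,T_0>0$ with the following property. If $t\ge T_0$, and if $h\ge c$ a.e.\ and $v(t,\cdot)\le\eta_0$ on $[\theta-\delta,\theta+\delta]$, then $v(t,\theta)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the disc of radius $\delta$ centred at $X_0=(t,\theta)$. For small $\eta_0$ and large $T_0$ we have $v\le2\eta_0<c\delta^2/8$ in $\overline D$, and $v_{tt}+v_{\theta\theta}\ge c/2$ in $D\cap\{v>0\}$. The function $v-\frac c8|X-X_0|^2$ is then subharmonic in $D\cap\{v>0\}$ and nonpositive on the boundary of this set. Hence $v(X_0)=0$.
\end{proof}

\section{Homogeneous solutions in $\R^2$}

For $a\in\R$ let
\[
y_a(\theta):=\frac1m\int_a^\theta h(s)\sin m(\theta-s)\,ds,\qquad
\Sigma(a):=\int_0^a h(s)e^{ims}\,ds .
\]
The function $y_a$ solves $y''+m^2y=h$ on $\R$, with $y(a)=y'(a)=0$. We have $|y_a-y_b|\le C|a-b|$ on $\R$, and $y_a\equiv y_b$ if and only if $\Sigma(a)=\Sigma(b)$.

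\begin{definition}
An interval $(a,b)$ with $0<b-a\le2\pi$ is a petal if $\Sigma(a)=\Sigma(b)$ and $y_a>0$ in $(a,b)$.
\end{definition}

If a periodic solution $\varphi$ of \eqref{ode} has a zero, then every component $(a,b)$ of $\{\varphi>0\}$ is a petal, and $\varphi=y_a$ there. We call these components the petals of $\varphi$. A petal is determined by either of its endpoints, and the endpoints do not lie in $G_-$. The translate of a petal by $2\pi$ is a petal.

\subsection{Examples}

\begin{example}\label{const}
If $h\equiv1$, then $y_a=m^{-2}(1-\cos m(\theta-a))$. For $m\ge1$ the petals are all the intervals of length $2\pi/m$, and for $m<1$ there are none. The petals of a solution can be rotated independently until they touch.
\end{example}

\begin{example}\label{cantor}
Let $m=2$ and $h=1+q''+4q>0$, where $q$ is smooth, $2\pi$-periodic and zero on $[\pi,2\pi]$. For $0\le a\le\pi$, the interval $(a,a+\pi)$ is a petal if and only if $q(a)=q'(a)=0$. The set of such $a$ may be a Cantor set.
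\end{example}

Indeed, here $\Sigma(a)-\Sigma(a+\pi)=(q'(a)-2iq(a))e^{2ia}$, while $y_a>0$ on $(a,a+\pi/2]$ and $y_{a+\pi}>0$ on $[a+\pi/2,a+\pi)$.

\subsection{Mobile petals}

We single out the petals that behave as in Example \ref{const}.

\begin{definition}
A petal $(a,b)$ is $0$-mobile if $a,b\in G_+$ and $\Sigma(a+s)=\Sigma(b+s)$ for all small $|s|$. For $k\ge1$, it is $k$-mobile if it is $0$-mobile and there exists $\delta>0$ such that every petal $(a',b')$ with $|a'-b|<\delta$ or $|b'-a|<\delta$ is $(k-1)$-mobile.
\end{definition}

These notions are invariant under translation by $2\pi$. By induction, a $k$-mobile petal is $(k-1)$-mobile.

If $(a,b)$ is $k$-mobile, then $(a+s,b+s)$ is a $k$-mobile petal for all small $|s|$. Only the positivity of $y_{a+s}=y_{b+s}$ needs checking. In fixed neighbourhoods of $a$ and $b$ it follows from $h>0$ and the formula for $y_a$. On the rest of the interval it follows from the uniform convergence $y_{a+s}\to y_a$.

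We will use two elementary properties of $\Sigma$. It is injective on any interval in $G_+$ of length less than $\pi/m$, and
\begin{equation}\label{chord}
\frac{\Sigma(a')-\Sigma(a)}{|\Sigma(a')-\Sigma(a)|}\to\pm e^{ima}\quad\text{as } a'\to a\pm0,\qquad a\in G_+ .
\end{equation}
In particular, the length of a $0$-mobile petal is a multiple of $\pi/m$.

\begin{lemma}\label{dense}
Let $k\ge0$, and let $I\subset G_+$ be an open interval in which the left endpoints of petals are dense. Then some open subinterval of $I$ consists of left endpoints of $k$-mobile petals. The same holds for right endpoints.
\end{lemma}

\begin{proof}
We use induction on $k$. The two statements are symmetric, so we treat left endpoints.

Let $k=0$. We may assume that $|I|<\pi/m$. Put $K=[\inf I,\sup I+2\pi]$. By \eqref{H}, the compact set $\Sigma(Z\cap K)$ has zero length, so it does not contain the arc $\Sigma(I)$. Choose a compact interval $I_0\subset I$ such that $\Sigma(I_0)$ is disjoint from $\Sigma(Z\cap K)$.

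The set $K\cap\Sigma^{-1}(\Sigma(I_0))$ is a compact subset of $G_+\cup G_-$. Cover it by finitely many compact intervals of length less than $\pi/m$, each contained in $G_+$ or in $G_-$. Every petal starting in $I_0$ ends in one of them. Hence there are an open interval $I'\subset I_0$ and an interval $J\subset G_+$ of the covering such that the left endpoints of the petals ending in $J$ are dense in $I'$.

It follows that $\Sigma(I')\subset\Sigma(J)$, and $\beta:=(\Sigma|_J)^{-1}\circ\Sigma$ is continuous and injective on $I'$. By \eqref{chord}, $\beta(a)-a\in\frac\pi m\mathbb Z$, so $\beta(a)-a$ is a constant $L$. Thus $\Sigma(a)=\Sigma(a+L)$ on $I'$, and any petal starting in $I'$ and ending in $J$ is $0$-mobile. So are its small translates.

Let $k\ge1$. By the case $k=0$ we may assume that $(a,a+L)$ is a $0$-mobile petal for all $a\in I$. If the left endpoints of petals are not dense in $I+L$, some subinterval of $I+L$ contains none of them. If they are dense, the induction hypothesis applies to $I+L$. In either case, after shrinking $I$, every petal with left endpoint in $I+L$ is $(k-1)$-mobile. In the same way, after shrinking $I$ again, every petal with right endpoint in $I$ is $(k-1)$-mobile. Now $(a,a+L)$ is $k$-mobile for all $a\in I$.
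\end{proof}

\begin{proposition}\label{exists}
Assume that every function in $\cS$ has a zero, and that $v(t,\theta_*)$ does not converge as $t\to\infty$. Then for every $k$, some $\varphi\in\cS$ has a $k$-mobile petal containing $\theta_*$.
\end{proposition}

\begin{proof}
Consider the petals of functions in $\cS$ that contain $\theta_*$, and let $A\subset K:=[\theta_*-2\pi,\theta_*]$ be the set of their left endpoints. Put $Y(a):=y_a(\theta_*)$. Since $\cS$ is connected, the values $\varphi(\theta_*)$, $\varphi\in\cS$, fill a nondegenerate interval. All its positive points belong to $Y(A)$.

The function $Y$ is Lipschitz, with $Y'(a)=-\frac1mh(a)\sin m(\theta_*-a)$. Let $Z'$ be the set of $a\in K$ such that $a\in Z$ or $\sin m(\theta_*-a)=0$. By \eqref{H}, $Y(Z')$ is a compact null set. So $Y(A)$ contains a compact interval $I_0$ disjoint from $Y(Z')$.

Cover $K\cap Y^{-1}(I_0)$ by finitely many compact intervals, each contained in $G_+$ or in $G_-$, on which $Y$ is strictly monotone. For one of them, say $J$, the set $Y(A\cap J)$ is dense in some interval. Hence $A$ is dense in an open interval $I\subset J\subset G_+$. The subinterval of $I$ given by Lemma \ref{dense} meets $A$.
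\end{proof}

\section{Uniqueness of blow-ups}

\subsection{An energy inequality near mobile petals}

Let $\cP$ be a collection of $0$-mobile petals $(a_j,b_j)$, $1\le j\le\nu$, with
\[
a_1<b_1\le a_2<\dots<b_\nu\le a_1+2\pi .
\]
We extend the notation to all $j\in\mathbb Z$ by $a_{j+\nu}=a_j+2\pi$ and $b_{j+\nu}=b_j+2\pi$. Let $\varphi_\cP$ be equal to $y_{a_j}$ on $(a_j,b_j)$ and to zero elsewhere. Choose $c>0$ and $0<\delta<1/(8m)$ so that
\begin{enumerate}[(D1)]
\item distinct points of the set $\{a_j,b_j:j\in\mathbb Z\}$ are more than $8\delta$ apart, and $h\ge c$ a.e.\ within distance $4\delta$ of this set;
\item $\Sigma(a_j+s)=\Sigma(b_j+s)$ for all $j$ and all $|s|\le\delta$.
\end{enumerate}
Set
\[
V_j:=[a_j+\delta,b_j-\delta],\qquad V:=\bigcup_jV_j,\qquad U:=\bigcup_j(a_j-\delta,b_j+\delta).
\]

\begin{lemma}\label{loj}
Let $\psi\in W^{2,2}(\Sph^1)$ be nonnegative, and let $e:=\psi''+m^2\psi-h\chi_{\{\psi>0\}}$.
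\begin{enumerate}[(i)]
\item If $\psi>0$ everywhere and $\varphi$ is a periodic solution of $\varphi''+m^2\varphi=h$, then $|F(\psi)-F(\varphi)|\le C\|e\|^2$.
\item If $V\subset\{\psi>0\}\subset U$, then $|F(\psi)-F(\varphi_\cP)|\le C\|e\|^2$.
\end{enumerate}
The constants do not depend on $\psi$.
\end{lemma}

\begin{proof}
(i) The difference $w=\psi-\varphi$ satisfies $w''+m^2w=e$, and $F(\psi)-F(\varphi)=-\frac12\int ew$. The Fourier coefficients are related by $\hat e_k=(m^2-k^2)\hat w_k$. Modes with $k^2=m^2$ do not contribute to $\int ew$, and the claim follows.

(ii) If $\psi>0$ everywhere, then $U=\R$. In this case $b_j=a_{j+1}$ for all $j$, and (i) applies with $\varphi=\varphi_\cP$. So assume that $\psi$ has a zero.

Write $F_\R$ for the functional $F$ with integration over $\R$. Then $F(\psi)$ is the sum of $F_\R(\psi\chi_{(a,b)})$ over the components $(a,b)$ of $\{\psi>0\}$, counted modulo $2\pi$. Both $\psi$ and $\psi'$ vanish at the endpoints of each component.

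Suppose first that $(a,b)$ does not meet $V$. Then $b-a\le2\delta$ and $h\ge c$ on $(a,b)$. Multiplying the equation by $\psi$, we get
\[
\int_a^b(\psi'^2-m^2\psi^2+h\psi)=-\int_a^be\psi .
\]
Poincar\'e's inequality gives $|F_\R(\psi\chi_{(a,b)})|\le C\int_a^be^2$. So all these components together contribute at most $C\|e\|^2$.

Suppose next that $(a,b)$ meets $V$. Then it contains consecutive intervals $V_j,\dots,V_l$ and meets no others. Since $(a,b)\subset U$, condition (D1) implies
\[
b_i=a_{i+1}\ \ (j\le i<l),\qquad |a-a_j|\le\delta,\qquad |b-b_l|\le\delta .
\]
By (D2), $\Sigma(a_j+s)=\Sigma(b_l+s)$ for $|s|\le\delta$. Hence the functions
\[
Y_s:=y_{a_j+s}\,\chi_{(a_j+s,\,b_l+s)}
\]
belong to $W^{2,2}(\R)$. For compactly supported $\psi_1,\psi_2\in W^{2,2}(\R)$ and $q_i=\psi_i''+m^2\psi_i$, integration by parts gives
\begin{equation}\label{polar}
F_\R(\psi_1)-F_\R(\psi_2)=\int_\R\Big(h-\frac{q_1+q_2}2\Big)(\psi_1-\psi_2).
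\end{equation}
For the pair $Y_s,Y_{s'}$ the integrand is $O(|s-s'|)$, and it vanishes outside a set of measure $2|s-s'|$. So $F_\R(Y_s)-F_\R(Y_{s'})=O(|s-s'|^2)$, and $F_\R(Y_s)$ is constant:
\begin{equation}\label{constE}
F_\R(Y_s)=F_\R(Y_0)=\sum_{i=j}^lF_\R\big(y_{a_i}\chi_{(a_i,b_i)}\big).
\end{equation}

Now take $s=a-a_j$ and $b'=b_l+s$. Multiplying the equation for $\psi$ by $e^{im\theta}$ and integrating over $(a,b)$, we obtain
\[
|\Sigma(b)-\Sigma(b')|=|\Sigma(b)-\Sigma(a)|\le C\|e\| .
\]
Since $h\ge c$ between $b$ and $b'$, and $m|b-b'|\le1/4$, it follows that $|b-b'|\le C\|e\|$. By variation of constants, $|\psi-y_a|\le C\|e\|$ on $(a,b)$. Also $|y_a|=|y_{b'}|\le C|b-b'|$ between $b$ and $b'$. Therefore $|\psi\chi_{(a,b)}-Y_s|\le C\|e\|$ on $\R$.

Apply \eqref{polar} to $\psi\chi_{(a,b)}$ and $Y_s$. The first factor equals $-e/2$ on $(a,\min(b,b'))$, and it is bounded by $|h|+|e|$ between $b$ and $b'$. Hence
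\[
|F_\R(\psi\chi_{(a,b)})-F_\R(Y_s)|\le C\|e\|^2 .
\]
Modulo $2\pi$ there are at most $\nu$ components of this kind, and each $V_i$ lies in exactly one of them. Summing over the components and using \eqref{constE} completes the proof.
\end{proof}

\subsection{An estimate for the total displacement}

\begin{lemma}\label{length}
Let $w\ge0$ be a $C^1$ solution of \eqref{cyl} in $(T,T')\times\Sph^1$, where $T'<\infty$, and put $e:=w_{\theta\theta}+m^2w-h\chi_{\{w>0\}}$. Assume that
\begin{enumerate}[(a)]
\item for a.e.\ $\theta$, either $h(\theta)\ge0$ or $\chi_{\{w>0\}}(t,\theta)$ does not depend on $t$;
\item $|F(w(t))-F_0|\le C_0\|e(t)\|^2$ for a.e.\ $t$, where $F_0$ and $C_0$ are constants;
\item $|w_t|\le\sigma$ and $\varepsilon(T)\le\sigma$.
\end{enumerate}
Then there exist $C,\kappa>0$, depending only on $m$ and $C_0$, such that for $T+2\le s\le T'-3$
\begin{equation}\label{local}
\int_s^{s+1}\|w_t\|\,dt\le C\sigma\big(e^{-\kappa(s-T)}+e^{-\kappa(T'-s)}\big)+C\sum_{k\ge0}e^{-\kappa|T+k-s|}\varepsilon(T+k).
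\end{equation}
Consequently,
\begin{equation}\label{total}
\int_T^{T'}\|w_t\|\,dt\le C\Big(\sigma+\int_T^\infty\varepsilon\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
Both estimates follow from (c) if $T'-T\le6$, so assume that $T'-T>6$.

\emph{Step 1.} We show that for every Lipschitz function $\xi(t)$ with compact support in $(T,T')$,
\begin{equation}\label{cacc}
\int\xi^2\|e\|^2dt\le C\int\big((\xi^2+\xi'^2)\|w_t\|^2+\xi^2\varepsilon^2\big)dt .
\end{equation}
Let $D_\tau$ be the difference quotient in $t$ and let $\chi=\chi_{\{w>0\}}$. By (a), $D_\tau w\cdot D_\tau(h\chi)\ge0$. Apply $D_\tau$ to \eqref{cyl}, test with $\xi^2D_\tau w$ and drop this term. In the term containing $g\chi$, move the difference quotient onto the test function. Since $w\in W^{2,2}_{loc}$, we may let $\tau\to0$, and we obtain
\[
\iint\xi^2|\nabla w_t|^2\le\iint\Big(m^2\xi^2w_t^2-2(\xi\xi'+m\xi^2)w_tw_{tt}+g\chi\,(\xi^2w_t)_t\Big).
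\]
By Young's inequality, $\iint\xi^2w_{tt}^2$ is bounded by the right-hand side of \eqref{cacc}. As $e=-w_{tt}+2mw_t+g\chi$, this proves \eqref{cacc}.

\emph{Step 2.} Let $W$ be the energy of $w$. It satisfies \eqref{dW}, and by (b)
\[
|W-F_0|\le C_0\|e\|^2+\tfrac12\|w_t\|^2 .
\]
Let $E=[T+1,T+2]\cup[T'-2,T'-1]$. By \eqref{cacc} and (c), $\int_E|W-F_0|\,dt\le C\sigma^2$.

Let $\zeta$ be the continuous function that equals $1$ on $[T+2,T'-2]$, vanishes outside $[T+1,T'-1]$ and is linear on the two intervals of $E$. For $0<\kappa\le1$ put $\rho(t)=e^{-\kappa|t-s|}$ and $\xi=\rho\zeta$, so that $|\xi'|\le\kappa\xi+\rho\chi_E$. Denote
\[
A:=\int\xi^2\|w_t\|^2dt,\qquad R:=\sigma^2\big(\rho(T)^2+\rho(T')^2\big)+\int_T^{T'}\rho^2\varepsilon^2dt .
\]
By \eqref{cacc}, $\int\xi^2|W-F_0|\,dt\le C(A+R)$, with $C$ independent of $\kappa$. Multiplying \eqref{dW} by $\xi^2$ and integrating, we find
\[
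2mA=\int(\xi^2)'(W-F_0)\,dt-\iint\xi^2gw_t\le C\kappa A+mA+CR .
\]
Hence $A\le CR$ if $\kappa$ is small. Since $\xi\ge e^{-1}$ on $[s,s+1]$ and $\varepsilon$ is nonincreasing, taking square roots gives \eqref{local}.

To get \eqref{total}, sum \eqref{local} over $s=T+2,T+3,\dots$ and use (c) on the two remaining end intervals.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{main}
Let $u$ be a solution of \eqref{eq} in $B_1\subset\R^2$ with $u(0)=0$, and assume \eqref{f} and \eqref{H}. Then there exists a periodic solution $\varphi$ of \eqref{ode} such that
\[
\frac{u(rx)}{r^m}\to|x|^m\varphi(\theta)\quad\text{as } r\to0,
\]
locally uniformly in $\R^2$ and in $C^1_{loc}(\R^2\setminus\{0\})$.
\end{theorem}

\begin{proof}
By Lemma \ref{weiss} it is enough to show that $v(t,\theta)$ converges for every $\theta$. Assume that $v(t,\theta_*)$ does not converge.

We will use the following observation twice. Suppose that Lemma \ref{length} applies on $(T,T')$, with a fixed $C_0$, to a function $w=v\chi_U$, where $U$ is a fixed set of angles. Since $v_t\to0$, the right-hand side of \eqref{total} tends to zero as $T\to\infty$. The functions $w(t)$ are uniformly Lipschitz, so
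\begin{equation}\label{small}
\sup_{T<t<T'}\|w(t)-w(T)\|_{L^\infty}\to0\quad\text{as } T\to\infty,\ \text{ uniformly in } T'.
\end{equation}
Moreover, if $T'$ can be taken arbitrarily large, then $w(t)$ converges uniformly as $t\to\infty$.

\emph{Step 1: every function in $\cS$ has a zero.} Suppose that $\varphi\in\cS$ is positive. Take a large $T$ such that $v(T)$ is close to $\varphi$. As long as $v$ stays positive, Lemma \ref{length} applies to $w=v$, by Lemma \ref{loj}(i). By \eqref{small}, $v$ stays positive for all $t>T$. Hence it converges, a contradiction.

\emph{Step 2: choice of the petals.} Fix an integer $N>2m$. Call a pair $(\varphi,\cP)$ admissible if $\varphi\in\cS$ and $\cP$ consists of $\nu\le N$ petals of $\varphi$ such that
\begin{itemize}
\item they are distinct modulo $2\pi$, and one of them contains $\theta_*$;
\item each of them is $(N-\nu)$-mobile.
\end{itemize}
By Proposition \ref{exists} there is an admissible pair with $\nu=1$. Mobile petals have length at least $\pi/m$, so every admissible pair has $\nu\le2m<N$. Fix an admissible pair $(\varphi,\cP)$ for which $\nu$ is maximal.

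We use the notation of Section 4.1. Take $\delta$ so small that (D1) and (D2) hold, $\theta_*\in V$, and
\begin{enumerate}
\item[(D3)] $(a_j+s,b_j+s)$ is an $(N-\nu)$-mobile petal for all $j$ and all $|s|\le\delta$;
\item[(D4)] every petal $(a',b')$ with $|a'-b_j|\le2\delta$ or $|b'-a_j|\le2\delta$ for some $j$ is $(N-\nu-1)$-mobile.
\end{enumerate}
Let $\Gamma$ be the union of the intervals
\[
[b_j+\delta/2,\,b_j+2\delta]\quad\text{and}\quad[a_{j+1}-2\delta,\,a_{j+1}-\delta/2]
\]
over those $j$ for which $b_j<a_{j+1}$. The set $\Gamma$ contains the closed $\delta/2$-neighbourhood of $\partial U$.

\emph{Step 3: no other petal comes close.} We claim that for small $\eta>0$
\begin{equation}\label{gap}
\psi\in\cS,\quad\sup_U|\psi-\varphi_\cP|\le\eta\qquad\Longrightarrow\qquad\psi=0\ \text{ on }\Gamma .
\end{equation}
We take $\eta$ smaller than the minimum of $\varphi_\cP$ over the intervals $[a_j+\delta/2,b_j-\delta/2]$. If $\Gamma$ is empty, there is nothing to prove. Otherwise let $(a_j',b_j')$ be the petal of $\psi$ that contains $V_j$. Then $a_j'<a_j+\delta/2$.

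Consider first an index $j$ with $b_{j-1}<a_j$. The function $y_{a_j'}-y_{a_j}$ solves $y''+m^2y=0$ and is bounded by $\eta$ on $V_j$, so it is bounded by $C\eta$ on $\R$. If $a_j'\le a_j-\delta/2$, then
\[
\eta\ge\psi(a_j-\delta/2)\ge y_{a_j}(a_j-\delta/2)-C\eta .
\]
This is false for small $\eta$, because $y_{a_j}(a_j-\delta/2)>0$. Therefore $a_j'=a_j+s_j$ with $|s_j|<\delta/2$, and $b_j'=b_j+s_j$ by (D3).

If $a_{j+1}=b_j$, then $a_{j+1}'\ge b_j'>a_{j+1}-\delta/2$, so the same conclusion holds for $j+1$. Continuing in this way, we see that for every $j$ the function $\psi$ has a petal $(a_j+s_j,b_j+s_j)$ with $|s_j|<\delta/2$.

Now let $b_j<a_{j+1}$, and suppose that $\psi$ is positive somewhere in $[b_j+s_j,b_j+2\delta]$. Then $\psi$ has a petal starting in this interval. By (D1) it differs from all the petals found above, and by (D4) it is $(N-\nu-1)$-mobile. Adding it to them gives an admissible pair with $\nu+1$ petals, contrary to the choice of $\nu$. The interval $[a_{j+1}-2\delta,a_{j+1}+s_{j+1}]$ is treated in the same way. This proves \eqref{gap}.

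The argument of the last paragraph also applies to $\varphi$ itself, with all $s_j=0$. It shows that $\varphi=\varphi_\cP$ in $U$.

\emph{Step 4: the petals stop.} Consider the times $t$ for which
\begin{equation}\label{near}
\sup_U|v(t)-\varphi_\cP|\le\eta .
\end{equation}
By \eqref{gap} and compactness, $\sup_\Gamma v(t)\to0$ as $t\to\infty$ along these times. By Lemma \ref{nondeg}, if $t$ is large and satisfies \eqref{near}, then $v(t)$ vanishes in the $\delta/4$-neighbourhood of $\partial U$.

Take a large $T$ with $|v(T)-\varphi|\le\eta/3$, and let $[T,T']$ be any interval on which \eqref{near} holds. Then $w:=v\chi_U$ is a $C^1$ solution of \eqref{cyl} on this interval, and
\[
V\subset\{w(t)>0\}\subset U .
\]
Hypothesis (a) of Lemma \ref{length} holds because $h\ge c$ in $U\setminus V$. Hypothesis (b) is Lemma \ref{loj}(ii). By \eqref{small}, if $T$ is large enough, the left-hand side of \eqref{near} is at most $2\eta/3$ on $[T,T']$.

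By continuity, \eqref{near} therefore holds for all $t\ge T$, and $w(t)$ converges uniformly. Since $\theta_*\in U$, the function $v(t,\theta_*)$ converges, a contradiction.
\end{proof}

\section{The free boundary at degenerate points}

We begin with analytic obstacles. If the obstacle is harmonic and touches the membrane, the two coincide by the strong maximum principle, so we exclude this case.

\begin{theorem}\label{analytic}
Let $\Psi$ be real analytic and not harmonic in $B_1\subset\R^2$. Let $\Psi+u$ solve the obstacle problem with obstacle $\Psi$, and assume that $0\in\Lambda:=\{u=0\}$. Denote by $f_k$ the first nonzero homogeneous term, of degree $k$, in the Taylor series of $-\Delta\Psi$. Then the following hold.
\begin{enumerate}[(i)]
\item The limit $u_0(x)=\lim_{r\to0}r^{-k-2}u(rx)$ exists.
\item The set $\Lambda_0:=\{u_0=0\}$ consists of the origin and finitely many rays and closed sectors, and $\chi_{\Lambda/r}\to\chi_{\Lambda_0}$ in $L^1_{loc}$. In particular, $\Lambda$ has a density at the origin.
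\item Let $\ell$ be a ray on which $f_k>0$, and assume that $u_0$ vanishes on one side of $\ell$ and is positive on the other. Then, near the origin and in a small sector around $\ell$, the free boundary is a single curve. This curve is $C^1$ up to the origin and tangent to $\ell$ there.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) is Theorem \ref{main} with $m=k+2$, $h=f_k|_{\Sph^1}$ and $\omega(r)=Cr$, applied in a smaller disc.

Every petal satisfies $\int_a^bhe^{im\theta}d\theta=0$. So either its length is at least $\pi/m$, or it contains one of the finitely many zeros of $h$ modulo $2\pi$. Hence $u_0$ has finitely many petals, which gives the structure of $\Lambda_0$.

Since $\Psi+u$ is superharmonic, $\Delta u_0\le f_k$. So $f_k>0$ in the interior of $\Lambda_0$, apart from finitely many rays. By Lemma \ref{nondeg}, $u_r$ vanishes for small $r$ on any compact subset of the interior of $\Lambda_0\setminus\{0\}$ where $f_k>0$. On any compact subset of $\{u_0>0\}$ we have $u_r>0$ for small $r$. This proves (ii).

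For (iii) we use Caffarelli's regularity theorem \cite{Caf77}, see also \cite{Blank}. It states that if $\|f-1\|_{C^1(B_1)}$ and $\|u-\frac12(x_2)_+^2\|_{L^\infty(B_1)}$ are small enough, then the free boundary of a solution of \eqref{eq} in $B_{1/2}$ is a graph with universally bounded $C^{1,\alpha}$ norm. After a fixed change of scale, this applies to $u_r$ in a small disc centred at $\ell\cap\Sph^1$, for all small $r$. By the previous paragraph, the resulting graphs converge uniformly to $\ell$. Hence they converge in $C^1$, which is the assertion.
\end{proof}

\begin{theorem}\label{rate}
In the setting of Theorem \ref{main}, let $h$ be a positive constant and let $\omega(r)=Cr^\alpha$ with $\alpha>0$. Then
\[
u(x)=r^m\varphi(\theta)+O(r^{m+\gamma})\quad\text{for some }\gamma>0 .
\]
If the origin is a free boundary point, then either $\varphi>0$, or $\{\varphi>0\}$ is a nonempty union of disjoint arcs of length $2\pi/m$.
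\end{theorem}

\begin{proof}
If $\varphi\equiv0$, then $u$ vanishes near the origin by Lemma \ref{nondeg}. Otherwise, by Example \ref{const}, either $\varphi>0$ or $\varphi=\varphi_\cP$ for a collection $\cP$ of $0$-mobile petals of length $2\pi/m$.

In the first case $v(t)>0$ for all large $t$. In the second case $V\subset\{v(t)>0\}\subset U$ for all large $t$, by Lemma \ref{nondeg}. So Lemmas \ref{loj} and \ref{length} apply to $w=v$, with $T'$ arbitrarily large. By \eqref{local}, $\|v(t)-\varphi\|$ decays exponentially. Since $v(t)$ is uniformly Lipschitz, so does $\|v(t)-\varphi\|_{L^\infty}$.
\end{proof}

A minimising constraint map is a minimiser of the Dirichlet energy among maps into $\R^d$ whose image avoids a given open set $\mathcal O$.

\begin{corollary}\label{maps}
Let $\mathcal O$ be smooth and uniformly convex, and let $X$ be a minimising constraint map on a planar domain. Let $0$ be a free boundary point with $DX(0)=0$. Then there exist an integer $k\ge1$ and $\gamma>0$ such that
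\[
\operatorname{dist}(X(x),\mathcal O)=r^{2k+2}\varphi(\theta)+O(r^{2k+2+\gamma}).
\]
Here either $\varphi>0$, or $\{\varphi>0\}$ is a nonempty union of disjoint arcs of length $\pi/(k+1)$.
\end{corollary}

\begin{proof}
Let $\rho$ be the signed distance to $\partial\mathcal O$, positive outside $\mathcal O$. By \cite[Theorem 1.1 and Section 1.2]{FGKS}, near the origin $X\in C^{1,1}$ and $|\Delta X|\le C|DX|^2$. Moreover, $u=\rho\circ X$ solves \eqref{eq} with
\[
f=4D^2\rho(X)\big[\partial_zX,\overline{\partial_zX}\big].
\]
The Hartman--Wintner theorem \cite{HW}, \cite[Section 3.1]{DHT} states that a nonconstant solution of $|\Delta X|\le C|DX|$ satisfies $\partial_zX=az^k+o(|z|^k)$ for some $a\in\mathbb C^d\setminus\{0\}$ and some integer $k$. Here $k\ge1$. The function $z^{-k}\partial_zX$ is bounded and has a bounded $\bar z$-derivative, so it is H\"older continuous. Thus
\[
f=r^{2k}\big(h+O(r^\alpha)\big),\qquad h=4D^2\rho(X(0))[a,\bar a].
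\]
Since $u\ge0$, the term $\re\big(\nabla\rho(X(0))\cdot a\,z^{k+1}\big)$ in the expansion of $u$ must vanish. So the real and imaginary parts of $a$ are tangent to $\partial\mathcal O$, and $h>0$ by uniform convexity. It remains to apply Theorem \ref{rate}.
\end{proof}

\section{An example of non-uniqueness in $\R^3$}

Without the Dini condition, the free boundary can spiral already in the plane \cite{Blank}. In $\R^3$ it can do so under the Dini condition, because the homogeneous part of $f$ drives the rotation. The construction adapts the spiralling gradient flow of Palis and de Melo \cite{PdM}. White \cite{White} used a flow of this type to obtain harmonic maps with non-unique tangent maps.

\begin{theorem}\label{three}
There exist $h\in C^\infty(\Sph^2)$, as close to $1$ in the uniform norm as we wish, and a solution $u$ of \eqref{eq} in $B_1\subset\R^3$, with the following properties. The right-hand side satisfies
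\[
f\ge\frac12,\qquad \Big|f(x)-h\Big(\frac x{|x|}\Big)\Big|\le\omega(|x|),\qquad\int_0^1\frac{\omega(r)}r\,dr<\infty,
\]
with $\omega$ bounded and nondecreasing. The limit points of $u(rx)/r^2$ as $r\to0$ are all the functions $\frac12(x\cdot z)_+^2$ with $z\in\Sph^2$ and $z_3=1/\sqrt2$.
\end{theorem}

\begin{proof}
Write the polar angle of $x\in\Sph^2$ as $3\pi/4+s$, and denote its azimuth by $\phi$. Let $\mu=1+i$ and
\[
h:=1+k,\qquad k(x):=\zeta(s)\re e^{i\phi-\mu/s}\ \text{ for } s>0,\qquad k(x):=0\ \text{ for } s\le0 .
\]
Here $\zeta$ is a smooth cut-off function with small support, equal to $1$ near $s=0$. Then $k$ is smooth and small.

Let $z=z(d,\vartheta)\in\Sph^2$ have polar angle $\beta=\pi/4+d$ and azimuth $\vartheta$, where $d>0$ is small. We write $O^*(A)$ for a quantity bounded by $Cd^{-M}A$ for some constants $C,M$. The hemisphere $H_z=\{x\cdot z\ge0\}$ is contained in $\{s\le d\}$. Hence every derivative of $k$ is $O^*(e^{-1/d})$ in the $d^2$-neighbourhood of $H_z$.

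\emph{Step 1: the potential.} Define
\[
\Phi(z):=\frac12\int_{\Sph^2}k(x)\,(x\cdot z)_+^2\,dS .
\]
We have
\[
x\cdot z=\sin(d-s)-2q\sin^2\frac{\phi-\vartheta}2,\qquad q=\sin\beta\,\sin(3\pi/4+s).
\]
Integrate first in $\phi$, with the substitution $\sin\frac{\phi-\vartheta}2=\lambda\sqrt{\sin(d-s)/(2q)}$, $|\lambda|\le1$. This gives
\[
\Phi=\re\big(e^{i\vartheta}J(d)\big),\qquad J(d)=\int_0^d(d-s)^{5/2}K(d,s)e^{-\mu/s}ds,
\]
where $K$ is smooth near $(0,0)$ and $K(0,0)>0$. Setting $s=d-d^2\tau$, we get
\[
J(d)=d^7e^{-\mu/d}j(d),\qquad j(d)=\int_0^{1/d}\tau^{5/2}K(d,d-d^2\tau)\exp\Big(-\frac{\mu\tau}{1-d\tau}\Big)d\tau .
\]
The integrand, extended by zero for $\tau\ge1/d$, is smooth in $d$. Each of its $d$-derivatives is bounded by $C(1+\tau)^Ce^{-\tau/2}$. So $j$ is smooth up to $d=0$, and $j(0)=K(0,0)\Gamma(7/2)\mu^{-7/2}\ne0$. It follows that
\[
J'(d)=d^5e^{-\mu/d}j_1(d),
\]
where $j_1$ is smooth and $j_1(0)=\mu j(0)$.

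\emph{Step 2: the path of the normal.} Put
\[
\vartheta(d):=\frac1d-\arg j_1(d)+\frac\pi2,
\]
so that $e^{i\vartheta}J'=i|J'|$. Along the spiral $z(d,\vartheta(d))$ we then have
\[
\partial_d\Phi=0,\qquad \partial_\vartheta\Phi=-|J'|\re(J/J')=-d^7e^{-1/d}p(d).
\]
The function $p$ is smooth up to $d=0$, and $p(0)>0$ because $\re(1/\mu)>0$.

We move along the spiral with the speed determined by
\[
\dot\vartheta=-\frac3{2\pi}\,\frac{\partial_\vartheta\Phi}{\sin^2\beta}.
\]
Since $\vartheta'(d)=-d^{-2}(1+O(d^2))$, this means that
\begin{equation}\label{ddot}
\dot d=-d^9e^{-1/d}p_1(d),
\end{equation}
with $p_1$ smooth and positive near $0$. Take $d(0)>0$ small. Then $d(t)$ decreases to $0$ and $\vartheta(t)\to\infty$ as $t\to\infty$. The first $t$-derivatives of $d$ and $\vartheta$ are $O^*(e^{-1/d})$, and the second ones are $O^*(e^{-2/d})$. By construction, the curve $z(t)$ satisfies
\begin{equation}\label{flow}
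\dot z+\frac3{2\pi}\nabla\Phi(z)=\dot d\,\partial_dz,
\end{equation}
where $\nabla$ is the gradient on $\Sph^2$.

\emph{Step 3: a corrector.} Let $\ell(x)=x\cdot z$. The Dirichlet kernel of $\Delta_{\Sph^2}+6$ on $H_z$ consists of the functions $\ell(x)\,x\cdot\xi$ with $\xi\perp z$. For $\xi,\xi'\perp z$,
\[
\int_{H_z}k\,\ell\,(x\cdot\xi)\,dS=\nabla\Phi\cdot\xi,\qquad
\int_{H_z}\ell^2(x\cdot\xi)(x\cdot\xi')\,dS=\frac{2\pi}{15}\,\xi\cdot\xi' .
\]
So the right-hand side of the equation
\begin{equation}\label{corr}
(\Delta_{\Sph^2}+6)(\ell\psi)=k-\frac{15}{2\pi}\,\ell\,(x\cdot\nabla\Phi)\quad\text{in } H_z
\end{equation}
is orthogonal to the kernel. We take the solution $\ell\psi$ of the Dirichlet problem that is orthogonal to the kernel. It is smooth and vanishes on $\partial H_z$, so $\psi$ is smooth on $H_z$.

Move $H_z$ to a fixed hemisphere by the rotations through the angles $\vartheta$ and $\beta$. There, extend $\psi$ to $\Sph^2$ by a fixed bounded linear extension operator in $C^3$, and rotate back. On the fixed hemisphere, all derivatives of the right-hand side of \eqref{corr} with respect to $(x,d,\vartheta)$ are $O^*(e^{-1/d})$. By Schauder estimates, the same bound holds for $\psi$ and its derivatives of order at most three in $(x,d,\vartheta)$.

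In particular, the set $\{\ell+\psi>0\}$ lies within distance $O^*(e^{-1/d})$ of $H_z$. The difference of the two sides of \eqref{corr} vanishes on $H_z$, and its gradient is $O^*(e^{-1/d})$ in the $d^2$-neighbourhood of $H_z$. Hence \eqref{corr} holds on $\{\ell+\psi>0\}$ up to an error $O^*(e^{-2/d})$.

\emph{Step 4: the solution.} Evaluate $\ell$ and $\psi$ along $z(t)$, and define
\[
u(rx):=\frac{r^2}2\,(\ell+\psi)_+^2,\qquad x\in\Sph^2,\quad t=-\log r .
\]
This function is $C^{1,1}$ away from the origin, with $u=O(r^2)$ and $\nabla u=O(r)$. It therefore solves \eqref{eq} in $B_1$ if we set $f=\Delta u$ in $\{u>0\}$ and $f=h$ elsewhere.

The $t$-derivatives $\psi_t$, $\psi_{tt}$ and $\ddot z$ are $O^*(e^{-2/d})$. Using \eqref{corr} and \eqref{flow}, we find that in $\{u>0\}$
\begin{align*}
f&=\big(\partial_t^2-5\partial_t+\Delta_{\Sph^2}+6\big)\tfrac12(\ell+\psi)^2\\
&=1-5\ell\,(x\cdot\dot z)+(\Delta_{\Sph^2}+6)(\ell\psi)+O^*(e^{-2/d})\\
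&=h-5\dot d\,\ell\,(x\cdot\partial_dz)+O^*(e^{-2/d}).
\end{align*}
Thus $|f-h|\le\omega(r):=Cd^9e^{-1/d}$, where $d=d(-\log r)$. The function $\omega$ is nondecreasing, and it is small if $d(0)$ is small, so $f\ge1/2$. By \eqref{ddot},
\[
\int_0^1\frac{\omega(r)}r\,dr\le C\int_0^\infty|\dot d|\,dt=Cd(0)<\infty .
\]
Finally, $\psi\to0$, $\dot z\to0$, $d\to0$ and $\vartheta\to\infty$ as $t\to\infty$. So the blow-ups of $u$ are exactly the functions $\frac12(x\cdot z)_+^2$ in which $z$ has polar angle $\pi/4$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Blank} I.~Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem, \emph{Indiana Univ. Math. J.} 50 (2001), 1077--1112.

\bibitem{Caf77} L.~A. Caffarelli, The regularity of free boundaries in higher dimensions, \emph{Acta Math.} 139 (1977), 155--184.

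\bibitem{Caf98} L.~A. Caffarelli, The obstacle problem revisited, \emph{J. Fourier Anal. Appl.} 4 (1998), 383--402.

\bibitem{CR} L.~A. Caffarelli and N.~M. Rivi\`ere, Asymptotic behaviour of free boundaries at their singular points, \emph{Ann. of Math.} 106 (1977), 309--317.

\bibitem{CSV} M.~Colombo, L.~Spolaor and B.~Velichkov, On the asymptotic behavior of the solutions to parabolic variational inequalities, \emph{J. Reine Angew. Math.} 768 (2020), 149--182.

\bibitem{DDF} C.~De Lellis, G.~De Philippis and A.~Figalli, Sharp boundary regularity for planar minimal graphs with analytic Dirichlet data, arXiv:2611.24120.

\bibitem{DHT} U.~Dierkes, S.~Hildebrandt and A.~J. Tromba, \emph{Regularity of Minimal Surfaces}, Springer, 2010.

\bibitem{FGKS} A.~Figalli, A.~Guerra, S.~Kim and H.~Shahgholian, Constraint maps: singularities vs free boundaries, arXiv:2407.21128.

\bibitem{HR} J.~K. Hale and G.~Raugel, Convergence in gradient-like systems with applications to PDE, \emph{Z. Angew. Math. Phys.} 43 (1992), 63--124.

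\bibitem{HW} P.~Hartman and A.~Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953), 449--476.

\bibitem{Liu} Y.~Liu, Free boundary regularity in obstacle problems with a degenerate forcing term, arXiv:2602.10617.

\bibitem{Mon} R.~Monneau, Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients, \emph{J. Fourier Anal. Appl.} 15 (2009), 279--335.

\bibitem{PdM} J.~Palis and W.~de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{Sakai} M.~Sakai, Regularity of free boundaries in two dimensions, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 20 (1993), 323--339.

\bibitem{Simon} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

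\bibitem{Weiss} G.~S. Weiss, A homogeneity improvement approach to the obstacle problem, \emph{Invent. Math.} 138 (1999), 23--50.

\bibitem{White} B.~White, Nonunique tangent maps at isolated singularities of harmonic maps, \emph{Bull. Amer. Math. Soc.} 26 (1992), 125--129.

\bibitem{Yer} K.~Yeressian, Obstacle problem with a degenerate force term, \emph{Anal. PDE} 9 (2016), 397--437.

\end{thebibliography}

\end{document}
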